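\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\vo}{\mathcal{V}}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\ch}{c_{\rm hid}}
\newcommand{\cv}{c_{\rm vis}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A Sharp Dark Radiation Bound and Higgs Reheating\\ after Fibre Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the analysis of reheating after fibre inflation to Calabi-Yau threefolds with any number of bulk K\"ahler moduli and any intersection numbers. We obtain the leading order decay rates into bulk axions and D7-brane gauge bosons in closed form and compare them using the Hodge index theorem. If the inflaton preserves the volume and the visible divisors are not rational or ruled, reheating through gauge bosons gives $\dN\geq0.47$. For nef divisors and no eaten axions the bound becomes $\dN\geq0.595$. This value is optimal and is attained only by K3 or $T^4$ fibrations. Gauge flux, previously thought to lower $\dN$, can only raise it. Present data therefore call for a different decay channel. We show that the running of the tuned Higgs mass provides one, with a rate larger by a factor $\vo^{2/3}$ than earlier estimates, and we compute its coefficient at leading logarithmic order. For standard parameters, perturbative reheating then gives $\dN\sim10^{-4}$, $T_{\rm rh}\sim10^{12}$ GeV and $53$ efoldings.
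\end{abstract}

\section{Introduction}

A model of string inflation has to heat up the Standard Model (SM) without filling the Universe with other light particles. This is a strong requirement in the Large Volume Scenario (LVS) \cite{LVS}. The bulk K\"ahler moduli are fixed by perturbative effects, so their axionic partners stay almost massless, and moduli decays produce them as dark radiation \cite{DR}. The ACT analysis gives $\dN<0.17$ at $95\%$ CL \cite{ACT}, which is the limit we shall use. Primordial abundances tighten it further \cite{GH}.

In fibre inflation \cite{FI} the decaying modulus is the inflaton itself. Cicoli and Piovano \cite{CP} studied its decay for a Calabi-Yau with two bulk moduli and the SM on D7-branes wrapping the fibre, building on \cite{Angus,HMRW}. They found that gauge bosons dominate, with
\be
\dN\simeq\frac{0.6}{\gamma^2}\,,\qquad T_{\rm rh}\simeq3\gamma\cdot10^{10}\ {\rm GeV}\,,\qquad N_e\simeq52\,.
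\label{old}
\ee
Here $\gamma$ depends on the gauge flux. They took $\gamma\geq1$, so that $0.6$ is an upper bound and generic flux makes $\dN$ negligible. This relation has since been used in fits to CMB data \cite{Fit}.

Later work has gone in two directions. The first concerns other geometries. Ref.~\cite{CSW} computed the axionic rate for factorised volumes with two bulk moduli, while the growth of this rate with the number of axions had been pointed out in \cite{AP}. To our knowledge, no bound on the branching ratio is known for general intersection numbers. The second concerns the Higgs. Ref.~\cite{Hydra} discovered that the tuning of the Higgs mass greatly enhances the decay of the volume mode. This idea was carried over to the fibre modulus in \cite{CSW,CLPQS}, with an amplitude suppressed by its mixing with the volume, of order $\vo^{-1/3}$. For D7-branes, the resulting estimate of the ratio of the Higgs and gauge rates is $c_{\rm loop}^2\vo^{-2/3}(m_{3/2}/m_\phi)^4$, where $c_{\rm loop}$ is a generic loop factor \cite{CLPQS}.

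In this paper we go further in both directions:
\begin{enumerate}
\item We compute the decay rate of any bulk modulus into axions for arbitrary $h^{1,1}$ and intersection numbers, and prove lower bounds on its ratio to the gauge boson rate. For a volume-preserving inflaton, nef visible divisors and no eaten axions, the value $0.6$ in (\ref{old}) is the \emph{minimum} over all geometries.
\item We show that flux gives $\gamma\leq1$, and so cannot evade these bounds. The opposite inequality in \cite{CP} comes from using the supersymmetric form of the gauge coupling for a flux which breaks supersymmetry.
\item We show that the fibre modulus couples to the Higgs without any mixing, since it controls the gauge and Yukawa couplings which drive the running of the Higgs mass. The mechanism is that of \cite{Hydra}. What is new is the absence of the factor $\vo^{-2/3}$ and the value of the coefficient, which electroweak tuning fixes up to a two-fold choice.
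\end{enumerate}
The first two results are exact statements about the leading order effective action. The third is a leading logarithmic computation, and its numerical values are correspondingly less precise.

Sec.~\ref{SecModel} recalls the minimal model and sets up the general one. Sec.~\ref{SecReh} derives the couplings, the bounds and the cosmological predictions. Sec.~\ref{SecConcl} contains our conclusions.

\section{Fibre inflation and its generalisations}
\label{SecModel}

\subsection{Minimal model}

We set $M_p=1$ unless it is displayed. The K\"ahler moduli are $T_i=\tau_i+{\rm i}\theta_i$, with $K=-2\ln\vo$. In the model of \cite{FI,CP} one has $\vo\propto\sqrt{\tau_1}\,\tau_2$ up to a small blow-up mode, and $\tau_1$ is the volume of a K3 or $T^4$ fibre $D_1$. The canonical inflaton $\phi$, measured from its minimum, moves at fixed $\vo$:
\be
\tau_1\propto X^2\,,\qquad\tau_2\propto X^{-1}\,,\qquad X\equiv e^{\phi/\sqrt3}\,.
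\label{traj}
\ee
String loops generate the potential $V=V_0\,[3-4X^{-1}+X^{-4}+R\,(X^2-1)]$ with $R\ll1$. When $R$ is negligible, inflation ends at $X\simeq1.70$ and slow roll gives
\be
N_e=\frac34\int_{1.70}^{X_*}\!\left(\frac{3X^2}{X^2+X+1}-\frac1X\right)dX\,,\qquad
n_s\simeq1-\frac{8}{3Y}-\frac{16}{Y^2}\,,\qquad r\simeq\frac{128}{3Y^2}\,,
\label{obs}
\ee
with $Y\equiv3X_*-4$. For numerical estimates we adopt the values of \cite{CP}:
\be
m_\phi=5\cdot10^{13}\ {\rm GeV}\,,\qquad m_{3/2}=5\cdot10^{15}\ {\rm GeV}\,,\qquad\vo=10^3\,,\qquad\tau_1=12.5\,.
\label{bench}
\ee

\subsection{General compactifications}
\label{SecGen}

\subsubsection*{Assumptions}

We consider an O3/O7 Calabi-Yau orientifold with $h^{1,1}_-=0$, and we assume the following.
\begin{itemize}
\item The divisors supporting the LVS non-perturbative effects are diagonal blow-ups $E_s$, whose moduli and axions are heavy. We call a $(1,1)$-class \emph{bulk} if it restricts to zero on every $E_s$. We drop terms of relative order $\tau_s^{3/2}/\vo$, and so identify the K\"ahler class $J$ with its bulk part.
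\item D-terms may impose linear conditions on $J$, with the corresponding axions eaten by massive $U(1)$s. We denote by $U$ the space of bulk classes obeying these conditions, so that $J\in U$. The remaining $n=\dim U$ bulk axions are effectively massless. The kinetic terms follow from $K=-2\ln\vo$.
\item The visible sector below $m_\phi$ is the SM. Its gauge bosons live on D7-stacks which wrap smooth connected divisors disjoint from the $E_s$. These stacks carry Abelian $(1,1)$-fluxes with vanishing Fayet-Iliopoulos (FI) terms. For the fibre modulus and branes on the fibre, we shall also allow non-zero FI terms.
\end{itemize}
We assume nothing about the bulk intersection numbers, the position of $J$ in the K\"ahler cone or the potential which selects the mass eigenstates.

\subsubsection*{Canonical normalisation}

Let us normalise intersection numbers by their value for the vacuum K\"ahler class:
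\be
\tri{abc}\equiv\frac{\int a\wedge b\wedge c}{\int J\wedge J\wedge J}\,.
\ee
A class $a$ is primitive if $\tri{JJa}=0$. By the Hodge index theorem, $(a,b)\equiv-\tri{Jab}$ is a positive definite scalar product on primitive classes. We write $|a|$ for its norm and $U_0$ for the primitive part of $U$, and we choose an orthonormal basis $e_i$ of $U_0$. Each $\omega\in U_0$ defines a symmetric matrix
\be
(C_\omega)_{ij}\equiv\tri{\omega e_ie_j}\,.
\ee
The inverse K\"ahler metric $4(\tau_i\tau_j-\vo\,k_{ijk}t^k)$ is a bilinear form on $(1,1)$-classes. It equals $12\vo^2\mathcal{N}$, where $\vo$ is the vacuum volume and
\be
\mathcal{N}(a,b)=3\tri{JJa}\tri{JJb}-2\tri{JJJ}\tri{Jab}\,.
\label{Ninv}
\ee
This expression remains valid away from the vacuum if only the explicit factors of $J$ are varied. In the vacuum, the classes $J$ and $e_i/\sqrt2$ are orthonormal for $\mathcal{N}$.

A modulus $\phi$ corresponds to a direction in $U$, which we write as
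\be
J'\equiv\frac{dJ}{d\phi}=xJ+\omega\,,\qquad\omega\in U_0\,.
\ee
The induced change in the 4-cycle volumes is the linear form $a\mapsto6\vo\tri{JJ'a}$, with components $6\vo\,(x,-\omega_i/\sqrt2)$ in the basis above. The kinetic term is therefore $3\left(x^2+\frac12|\omega|^2\right)(\partial\phi)^2$, and $\phi$ is canonical when
\be
6x^2+3|\omega|^2=1\,.
\ee
Moduli which preserve the volume, like the fibre inflaton, have $x=0$ and $\omega=w/\sqrt3$ with $|w|=1$.

\section{Reheating for an arbitrary Calabi-Yau}
\label{SecReh}

We express all decay rates as $\Gamma=c\,\Gamma_0$, with $\Gamma_0\equiv m_\phi^3/(48\pi M_p^2)$. As in \cite{CP}, the superpartners are too heavy to be produced and decays into SM fermions are chirality suppressed. This leaves axions, gauge bosons and the Higgs.

\subsection{Inflaton couplings}

\subsubsection{Bulk axions}

The gauge invariant axions are the combinations $a^i\theta_i$ with $a\in U$. Integrating out the massive vectors gives them the quotient metric, whose inverse is the restriction of $12\vo^2\mathcal{N}$ to $U$. The canonical axions $\vartheta_A$ thus have
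\be
\mathcal{L}=\tfrac12\left(\delta_{AB}-\phi\,\mathcal{M}_{AB}\right)\partial_\mu\vartheta_A\partial^\mu\vartheta_B\,,
\ee
where $\mathcal{M}$ is the matrix of $\mathcal{N}'$ in the orthonormal basis.

Since (\ref{Ninv}) is quartic in $J$, the part $xJ$ of $J'$ contributes $4x$ times the identity. The part $\omega$ contributes
\be
6\tri{J\omega a}\tri{JJb}+6\tri{JJa}\tri{J\omega b}-2\tri{\omega ab}\,.
\ee
This equals $0$ on $(J,J)$, $-4\omega_i$ on $(J,e_i)$ and $-2(C_\omega)_{ij}$ on $(e_i,e_j)$. Hence
\be
\mathcal{M}=\begin{pmatrix}4x&-2\sqrt2\,\omega^T\\-2\sqrt2\,\omega&4x-C_\omega\end{pmatrix}.
\ee
An eigenvalue $\lambda$ of $\mathcal{M}$ gives an amplitude $\lambda m_\phi^2/2$ into two identical axions, and so a rate $\lambda^2m_\phi^3/(128\pi)$. Summing over eigenvalues we obtain
\be
\ch=\tfrac38\,{\rm Tr}\,\mathcal{M}^2=6x^2+6|\omega|^2+\tfrac38\,{\rm Tr}\,(4x-C_\omega)^2\,.
\label{chidgen}
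\ee
For a volume-preserving modulus this becomes
\be
\ch=2+\tfrac18\,{\rm Tr}\,C_w^2\ \geq\ 2\,.
\label{chid}
\ee
The constant term is the decay into the volume axion together with the partner of the inflaton. It is the same for every Calabi-Yau.

For $n=1$, eq.~(\ref{chidgen}) gives the known value $\ch=1$ of the volume mode \cite{DR}. Consider next a fibre class in $U$, normalised as $\hat F=J+f$ with $f$ primitive. From $\hat F\wedge\hat F=0$ we get $|f|=1$ and $C_ff=2f$. The fibre modulus is the direction $w=-f$, and so
\be
\ch=\tfrac52+\tfrac18\,{\rm Tr}\left(C_f|_{f^\perp}\right)^2.
\label{chidfib}
\ee
For $n=2$ this is the value $5/2$ of \cite{Angus,CP}. Additional bulk moduli can only increase it.

\subsubsection{Gauge bosons}
\label{SecGauge}

Take a visible divisor $D$ with volume $\tau_D$ and write
\be
\hat D\equiv\frac{D}{\tri{JJD}}=J+d\,,\qquad d\ \text{primitive}\,.
\ee
The canonical class of $D$ is $K_D=D|_D$ by adjunction. Expanding $\tri{J\hat D\hat D}$ then gives
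\be
\delta^2\equiv|d|^2=1-\frac{3\vo}{2\tau_D^2}\,K_D\cdot J\,.
\label{delta}
\ee
If $K_D\cdot J<0$, no positive multiple of $K_D$ has a section, and so $D$ is rational or ruled \cite{BHPV}. Every other surface has $\delta\leq1$.

An interaction $-\frac14(1+\lambda\phi)F_{\mu\nu}F^{\mu\nu}$ gives a rate $\lambda^2m_\phi^3/(64\pi)$. Moreover $(\ln\tau_D)'=2\tri{\hat DJJ'}=2x-2(d,\omega)$. The rate into each gauge boson on $D$ is therefore $\gamma^2c_D\Gamma_0$, with
\be
c_D=3\left[x-(d,\omega)\right]^2\,,\qquad(\ln g^{-2})'\equiv\gamma\,(\ln\tau_D)'\,.
\label{cD}
\ee
This reproduces $c_D=1/2$ for the volume mode \cite{HMRW} and $c_D=1$ for the fibre modulus with $D$ the fibre \cite{CP}.

To find $\gamma$ we need the gauge coupling in the presence of a flux $\mathcal{F}$. For a brane calibrated with an arbitrary phase \cite{MMMS}, the Dirac-Born-Infeld action gives (see eqs.~(2.21) and (2.27) of \cite{Haack})
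\be
g^{-2}\propto\frac{|\mathcal{Z}|}{g_s}\,,\qquad
\mathcal{Z}=\frac12\int_D(J_s+{\rm i}\mathcal{F})^2=v-h+{\rm i}\int_DJ_s\wedge\mathcal{F}\,.
\label{DBI}
\ee
Here $J_s=\sqrt{g_s}\,J$ and $v=g_s\tau_D$ are string frame quantities, and $h=\frac12\int_D\mathcal{F}^2$. The FI term is proportional to ${\rm Im}\,\mathcal{Z}$. Let us split $\mathcal{F}=pJ_s+\mathcal{F}_0$ with $\int_DJ_s\wedge\mathcal{F}_0=0$. The Hodge index theorem on $D$ implies $\frac12\int_D\mathcal{F}_0^2=-q^2v$ for some real $q$. There are two cases to consider.
\begin{itemize}
\item \emph{Vanishing FI term, any modulus.} Here $p=0$ and $h=-q^2v\leq0$. The first variation of $|\mathcal{Z}|$ equals that of $v$, and so $\gamma=1/(1+q^2)$.
\item \emph{Any FI term, fibre modulus and branes on the fibre.} The fibre class restricts to zero on the fibre, so $J'\propto J-\hat F$ simply rescales $J|_D$. Under $J_s\to\ell J_s$ at fixed flux, $\mathcal{Z}=v\,[\ell+{\rm i}(p+q)]\,[\ell+{\rm i}(p-q)]$. Differentiating $\ln|\mathcal{Z}|$ with respect to $\ln\ell^2$ at $\ell=1$ gives
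\be
\gamma=\frac12\left[\frac1{1+(p+q)^2}+\frac1{1+(p-q)^2}\right].
\ee
\end{itemize}
In both cases we conclude that
\be
0<\gamma\leq1\,.
\label{gamma}
\ee

The flux of \cite{CP} is parallel to $J$ on the fibre, so that $q=0$, $p^2=h/v$ and $({\rm Im}\,\mathcal{Z})^2=4vh$. Ref.~\cite{CP} used ${\rm Re}\,\mathcal{Z}=v-h$, whereas (\ref{DBI}) gives $|\mathcal{Z}|=v+h$. The imaginary part thus reverses the sign of the flux correction even when the flux is dilute:
\be
\gamma=\frac{\tau_1}{\tau_1+h/g_s}\,.
\label{gammaCP}
\ee
For a stack with unbroken $SU(N)$ and $N\geq3$, this FI term cannot be cancelled by open string VEVs. Open strings carry two Chan-Paton indices, and so none of them is an $SU(N)$ singlet charged under the diagonal $U(1)$. If VEVs recombine some branes into a new smooth supersymmetric brane, the first case applies to that brane.

\subsubsection{Higgs bosons}
\label{SecHiggs}

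On shell, the coupling to the light doublet $H$ is described by one number $\kappa$:
\be
\mathcal{L}\supset-\kappa\,\frac{m_\phi^2}{M_p}\,\phi\,|H|^2\qquad\Rightarrow\qquad
\Gamma_{\phi\to HH}=\frac{\kappa^2m_\phi^3}{8\pi M_p^2}=6\kappa^2\,\Gamma_0\,.
\label{kappa}
\ee
Computing $\kappa$ requires the matter K\"ahler metrics, so here we return to the minimal model, with $\gamma=1$ and the MSSM above $m_{3/2}$. Following \cite{CP}, we take the metric $\tilde K\propto\tau_2^{-1/2}$ of intersection modes for $H_u$ and $H_d$, with a Giudice-Masiero term $z\,(\tilde K_{H_u}\tilde K_{H_d})^{1/2}H_uH_d+{\rm h.c.}$ and no superpotential mass.\footnote{The coefficient of this term scales as $\tau_2^{-1/2}$. It was evaluated as $\tau_2^{-1/4}$ in \cite{CP}, which accounts for a difference in the tree-level coupling.} We use the same metric for the top multiplets.

\subsubsection*{Tree level}

The no-scale F-terms multiply each $T_i+\bar T_i$ by the same spurion $\rho=1-m_{3/2}(\theta^2+\bar\theta^2)$. The matter kinetic functions $e^{-K/3}\tilde K$ are proportional to $\rho^{1/2}$. Eliminating the auxiliary fields gives the standard modulus-dominated soft terms \cite{Soft}, which in the conventions of \cite{Martin} read
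\be
M_a=m_{3/2}\,,\quad m_i^2=\tfrac12m_{3/2}^2\,,\quad A_t=B=-\tfrac32m_{3/2}\,,\quad\mu=u\,m_{3/2}\,,\quad u\equiv\tfrac12|z|\,.
\label{soft}
\ee
We have chosen the phase of $H_uH_d$ so that $\mu>0$. The Higgs mass matrix has equal diagonal entries, so $\tan\beta=1$ and its lower eigenvalue is
\be
m_H^2=\tfrac12\left(m_{H_u}^2+m_{H_d}^2\right)+\mu^2+B\mu=m_{3/2}^2\left(u-\tfrac12\right)(u-1)\,.
\label{mH}
\ee
Hence $z$ is not a free parameter. A light Higgs requires $|z|=1$, which is the shift-symmetric point of \cite{HKW}, or $|z|=2$, up to loop corrections.

Since $m_{3/2}$ depends only on $\vo$, eq.~(\ref{mH}) is independent of $\phi$. The only tree-level coupling comes from the Giudice-Masiero term, which gives $\frac{z}{4\sqrt3}\,\partial_\mu\phi\,\partial^\mu(H_uH_d+{\rm h.c.})$. Integrating by parts and projecting onto $H$ we find
\be
|\kappa_{\rm tree}|=\frac{|z|}{4\sqrt3}\,,\qquad6\kappa_{\rm tree}^2=\frac{z^2}{8}\leq\frac12\,.
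\label{ktree}
\ee

\subsubsection*{One loop}

The relations (\ref{soft}) hold at the Kaluza-Klein scale $\Lambda$, while the tuning is imposed at $m_{3/2}$. Let $y$ be the MSSM top Yukawa coupling and $G\equiv3g_2^2+g_Y^2$. We neglect the other Yukawa couplings. With a dot denoting $16\pi^2\,d/d\ln Q$, the one-loop equations \cite{Martin} evaluated on (\ref{soft}) are
\begin{align}
\tfrac12\big(m_{H_u}^2+m_{H_d}^2\big)^{\displaystyle\cdot}&=\left[3y^2\left(\tfrac32+\tfrac94\right)-2G\right]m_{3/2}^2\,,\nonumber\\
\big(\mu^2\big)^{\displaystyle\cdot}&=2u^2\,(3y^2-G)\,m_{3/2}^2\,,\\
\big(B\mu\big)^{\displaystyle\cdot}&=\left[-\tfrac32u\,(3y^2-G)+u\,(2G-9y^2)\right]m_{3/2}^2\,.\nonumber
\end{align}
To first order, the shift of the lower eigenvalue is governed by the sum of these three lines. Writing $L\equiv\ln(\Lambda/m_{3/2})$, it is
\be
\Delta m_H^2=-\frac{L\,m_{3/2}^2}{16\pi^2}\times
\begin{cases}6y^2-\frac34G&|z|=1\,,\\[2pt]\frac{15}4y^2-\frac12G&|z|=2\,.\end{cases}
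\label{loop}
\ee
A small change in the constant $z$ cancels this shift in the vacuum. It cannot do so for other values of $\phi$, because along (\ref{traj})
\be
G\propto\tau_1^{-1}\propto X^{-2}\,,\qquad y^2\propto e^K\tilde K^{-3}\propto\tau_2^{3/2}\propto X^{-3/2}\,.
\ee
Differentiating (\ref{loop}) with respect to $\phi$ and comparing with (\ref{kappa}), we obtain
\be
\kappa=\frac{b\,L}{8\sqrt3\,\pi^2}\left(\frac{m_{3/2}}{m_\phi}\right)^2,\qquad
b=\begin{cases}\frac92y^2-\frac34G&|z|=1\,,\\[2pt]\frac{45}{16}y^2-\frac12G&|z|=2\,.\end{cases}
\label{kloop}
\ee
The volume has been held fixed throughout, and so no mixing factor appears. Threshold corrections and the $\phi$-dependence of $\Lambda$ add non-logarithmic terms to $bL$, which we have not computed.

Near $m_{3/2}$ the SM couplings are $y_t\simeq0.44$, $g_2\simeq0.525$ and $g_Y\simeq0.445$ \cite{Buttazzo}. Thus $y^2=2y_t^2\simeq0.39$ and $G\simeq1.03$, which give $b\simeq0.98$ for $|z|=1$ and $b\simeq0.58$ for $|z|=2$. The values (\ref{bench}), with $\Lambda\simeq M_p\vo^{-1/2}\tau_1^{-1/4}$, give $L\simeq2.1$ and
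\be
\kappa\simeq73\,bL\simeq150\quad(|z|=1)\,,\qquad\kappa\simeq90\quad(|z|=2)\,.
\label{knum}
\ee

\subsection{Bounds on the branching ratio}
\label{SecBounds}

We now go back to a general compactification and prove that the rates (\ref{chidgen}) and (\ref{cD}) obey
\begin{align}
\ch&\geq\frac{2}{1+\delta^2}\,c_D&&\text{for every modulus}\,,\label{B1}\\
\delta^2\,\ch&\geq2\,c_D&&\text{if }x=0\,,\label{B2}\\
\ch&\geq\frac52\,c_D&&\text{if }x=0\,,\ K_D\cdot J\geq0\,,\ K_D^2\geq0\ \text{and}\ D\in U\,.\label{B3}
\end{align}
The two conditions on $K_D$ hold for every nef divisor, that is, every divisor which intersects all curves non-negatively. The condition $D\in U$ is automatic if no bulk axion is eaten.

The first bound follows from $\ch\geq6(x^2+|\omega|^2)$ and the Cauchy-Schwarz inequality $c_D\leq3(1+\delta^2)(x^2+|\omega|^2)$. The second follows from $\ch\geq2$ and $c_D=(d,w)^2\leq\delta^2$.

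The third requires control of the cubic form, and we derive it in three steps. Choose the sign of $w$ so that $\sigma\equiv(d,w)\geq0$, and let $\nu\equiv({\rm Tr}\,C_w^2)^{1/2}$. Then
\be
\ch=2+\frac{\nu^2}8\,,\qquad c_D=\sigma^2\,,\qquad0\leq\sigma\leq\delta\leq1\,.
\ee
Since $d\in U_0$ and $\nu$ bounds the operator norm of $C_w$, we also have $|\tri{wdd}|\leq\nu\delta^2$ and $|\tri{wwd}|\leq\nu\delta$. We suppose that $\ch\leq\frac52c_D$ and show that equality must hold.
\begin{enumerate}
\item The supposition reads $\nu^2\leq20\sigma^2-16$. It implies
\be
\sigma^2\geq\tfrac45\,,\qquad\nu\leq1+\tfrac14\nu^2\leq5\sigma^2-3\leq2\,.
\label{s1}
\ee
\item On primitive classes define the symmetric form
\be
P(a,b)\equiv\tri{\hat DJa}\tri{\hat DJb}-\tri{\hat Dab}=(d,a)(d,b)+(a,b)-\tri{dab}\,.
\ee
As $\tri{\hat DJJ}=1$, the Hodge index theorem on the surface $D$ states that $P(a,a)\geq0$. The condition $K_D^2\geq0$ reads $\tri{\hat D\hat D\hat D}=1-3\delta^2+\tri{ddd}\geq0$. We therefore have
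\begin{align}
P(d,d)&=(1-\delta^2)^2-\tri{\hat D\hat D\hat D}\leq(1-\delta^2)^2\,,\label{Pdd}\\
P(w,w)&\leq\sigma^2+1+\nu\delta\leq4\,,\\
P(d,w)&\geq\sigma(1+\delta^2)-\nu\delta^2\,.
\end{align}
The Cauchy-Schwarz inequality for $P$ gives $P(d,w)\leq2(1-\delta^2)$, and so
\be
\delta^2\,(2+\sigma-\nu)\leq2-\sigma\,.
\label{s2}
\ee
\item From (\ref{s1}) we know that $2+\sigma-\nu\geq5+\sigma-5\sigma^2>0$. Using also $\delta\geq\sigma$, eq.~(\ref{s2}) yields $\sigma^2(5+\sigma-5\sigma^2)\leq2-\sigma$, which factorises as
\be
(1-\sigma)\left(5\sigma^3+4\sigma^2-\sigma-2\right)\leq0\,.
\ee
The second factor is positive since $4\sigma^2\geq16/5>\sigma+2$. Hence $\sigma=\delta=1$ and $w=d$. Now (\ref{s2}) gives $\nu\geq2$, so that $\nu=2$ and $\ch=\frac52c_D$.
\end{enumerate}
This proves (\ref{B3}), and it also identifies the case of equality. There $\delta=1$ gives $K_D\cdot J=0$, while (\ref{Pdd}) gives $K_D^2=0$. By the Hodge index theorem $K_D$ is then numerically trivial, so $D$ is an effective nef divisor with numerically vanishing square. On a Calabi-Yau threefold such a divisor is proportional to the fibre of a K3 or $T^4$ fibration over $\mathbb{P}^1$ \cite{Oguiso}, and $w=d$ says that $\phi$ is its fibre modulus up to a sign. Conversely, this configuration saturates (\ref{B3}) exactly when the last term in (\ref{chidfib}) vanishes, as it does in the minimal model. The constant $5/2$ is therefore optimal.

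\subsection{Dark radiation}

The abundance of dark radiation is fixed by the branching ratio \cite{DR}:
\be
\dN=\frac{43}7\left(\frac{10.75}{106.75}\right)^{1/3}\frac{\ch}{\cv}\simeq2.858\,\frac{\ch}{\cv}\,.
\label{Neff}
\ee
The inverse squared coupling of each SM gauge boson is a positive combination of those of the visible stacks. Its logarithmic derivative is thus a weighted average of theirs. Together with (\ref{gamma}), this gives
\be
\cv\leq12\max_Dc_D+6\kappa^2\,.
\label{cvis}
\ee
We can now distinguish two regimes.

\begin{itemize}
\item \textbf{Reheating through gauge bosons}

If $\kappa$ is negligible, eqs.~(\ref{B1})--(\ref{B3}) give the following bounds, for any $h^{1,1}$ and any flux allowed in Sec.~\ref{SecGen}:
\begin{center}
\begin{tabular}{llc}
\hline
Modulus&Visible divisors&Lower bound on $\dN$\\
\hline
arbitrary&not rational or ruled&$0.238$\\
volume-preserving&not rational or ruled&$0.476$\\
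volume-preserving&nef and in $U$&$0.595$ (optimal)\\
\hline
\end{tabular}
\end{center}
All three exceed the observational limit. They hold for each mass eigenstate separately, and so they also apply when several moduli share the energy. By (\ref{delta}) and (\ref{B2}), a volume-preserving inflaton can reach $\dN<0.17$ through gauge bosons only if some visible divisor has $K_D\cdot J<-1.2\,\tau_D^2/\vo$.

In the minimal model, adding the tree-level Higgs rate (\ref{ktree}) lowers the fluxless result only to $0.57$. The fluxed example of \cite{CP} with $\tau_1=41.45$, $g_s=0.173$ and $h=5$ has $\gamma\simeq0.59$ by (\ref{gammaCP}). Its gauge channel gives $\dN\simeq1.7$ in place of $0.05$.

\item \textbf{Reheating through the Higgs}

For a volume-preserving inflaton with $\delta\leq1$, we have $\ch\geq2$ and $\cv\leq12+6\kappa^2$. Agreement with the data then requires $|\kappa|>1.8$ in every geometry. In the fluxless minimal model
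\be
\dN\simeq\frac{1.19}{2+\kappa^2}\,,
\ee
and the requirement is $|\kappa|\gtrsim2.2$. The couplings (\ref{knum}) exceed this by a wide margin:
\be
\dN\simeq5\cdot10^{-5}\quad(|z|=1)\,,\qquad\dN\simeq1.5\cdot10^{-4}\quad(|z|=2)\,.
\ee
Since $L$ is not large, these values are order of magnitude predictions. However, to violate the observational limit, the omitted terms would have to cancel the logarithm to better than $3\%$.
\end{itemize}

Let us comment on corrections to the bounds in the table, which are derived at the same order as (\ref{old}). Gauge loops rescale the rates by factors like $\alpha^2(m_\phi)/\alpha^2(\Lambda)$, at the level of tens of percent. In addition, the curvature couplings of the brane \cite{Curv} shift $h$ by $\chi(D)/24$. For supersymmetric flux this shift replaces (\ref{gamma}) by
\be
\gamma\leq\frac1{1-\varepsilon}\,,\qquad\varepsilon\equiv\frac{\chi(D)}{24\,g_s\tau_D}<1\,,
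\ee
and so multiplies the bounds by the flux-independent factor $(1-\varepsilon)^2$. For a K3 fibre this brings $0.595$ down to $0.17$ only if $g_s\tau_1\lesssim2.2$. Such small fibres do occur in the parameter range of \cite{CP}. The correction is then about half of the leading term or more, and the leading order bound should not be read as excluding them.

\subsection{Reheating temperature and cosmological observables}

We define the time of reheating by $3H_{\rm rh}=2\Gamma_{\rm tot}$, as in \cite{CP}. Then
\be
T_{\rm rh}=\left[\frac{40\,\cv(\cv+\ch)}{\pi^2g_*}\right]^{1/4}\!\sqrt{\Gamma_0M_p}
\simeq8.1\cdot10^9\ {\rm GeV}\,\left[\cv(\cv+\ch)\right]^{1/4}\hat m^{3/2}\,,
\label{Trh}
\ee
where $g_*=106.75$ and $\hat m\equiv m_\phi/(5\cdot10^{13}\ {\rm GeV})$. Eqs.~(\ref{chid}) and (\ref{Neff}) give $\cv\geq5.7/\dN$. For every volume-preserving inflaton, whatever its couplings to the SM, it follows that
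\be
T_{\rm rh}\sqrt{\dN}\ \geq\ 1.9\cdot10^{10}\ {\rm GeV}\ \hat m^{3/2}\,.
\ee
An upper limit on dark radiation is thus a lower limit on the reheating temperature.

When the Higgs channel dominates, (\ref{Trh}) becomes $T_{\rm rh}\simeq2\kappa\,\hat m^{3/2}\cdot10^{10}$ GeV. We insert (\ref{knum}) and use the relation $N_e\simeq56-\frac13\ln(10^{16}\,{\rm GeV}/T_{\rm rh})$ of \cite{CP}. This gives $N_e\simeq53$, corresponding to $X_*\simeq28.9$ in (\ref{obs}). For negligible $R$ the predictions are therefore
\be
T_{\rm rh}\simeq(2-3)\cdot10^{12}\ {\rm GeV}\,,\qquad N_e\simeq53\,,\qquad n_s\simeq0.965\,,\qquad r\simeq0.006\,.
\ee

It remains to check that the rate (\ref{kappa}) can be used at the time of decay. Thermal masses are negligible since $T_{\rm rh}\lesssim0.06\,m_\phi$. The occupation number of the Higgs quanta produced at momentum $m_\phi/2$ is
\be
\frac{8\pi^2\,\Gamma_{\phi\to HH}\,\rho_\phi}{H_{\rm rh}\,m_\phi^4}\simeq\frac{\kappa^4m_\phi^2}{4M_p^2}\lesssim0.05\,,
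\ee
so Bose enhancement is small too. The first oscillations are different, since the same coupling makes the Higgs tachyonic for part of each period, as studied in \cite{AFLR}. We have not solved this non-linear stage. We assume that the Higgs quartic keeps the potential stable, which requires $\lambda_H>\kappa^2m_\phi^2/(2M_p^2)\sim5\cdot10^{-6}$, and that most of the energy stays in the inflaton until it decays.

\section{Conclusions}
\label{SecConcl}

We have computed the decay rates of a bulk K\"ahler modulus into axions and D7-brane gauge bosons for arbitrary intersection numbers. The Hodge index theorem ties the two rates together, and it also ensures that flux weakens the gauge channel. For a volume-preserving inflaton, nef visible divisors and no eaten axions, reheating through gauge bosons gives $\dN\geq0.595$ at leading order. The fluxless model of \cite{CP} attains this value. It is thus the best case in this class, and it still lies well above the present limit.

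Fibre inflation can nevertheless agree with the data, because the inflaton controls the couplings which renormalise the Higgs mass. The resulting interaction (\ref{kloop}) needs neither gauge flux nor mixing with the volume. It lowers $\dN$ to about $10^{-4}$ and raises $T_{\rm rh}$ by about two orders of magnitude with respect to (\ref{old}). The scenario of \cite{CP} in which $\dN\simeq0.6$ accompanies $n_s\simeq0.99$ would then require an accidental cancellation.

Some questions remain open. Our bounds do not cover singular or T-brane configurations for the visible sector, nor the non-perturbative production of axions \cite{LPRW}. The coefficient in (\ref{kloop}) depends on the matter metrics, and a precise value would need their $\alpha'$ and loop corrections, together with a treatment of the early Higgs dynamics. Finally, we have not addressed the cold relic abundance and isocurvature fluctuations of the axion which couples to QCD \cite{HMRW}.

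\end{document}
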